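\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cW}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newcommand{\cj}{\overline}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\artanh}{artanh}
\numberwithin{equation}{section}

\begin{document}

\title[Traveling waves for the Calogero--Moser derivative NLS]
{Bounded Traveling Waves for the Calogero--Moser Derivative
Nonlinear Schr\"odinger Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all the bounded traveling waves of the equation
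\[
i\partial_tu+\partial_x^2u\pm u\,(D+|D|)|u|^2=0
\]
on the real line. No decay, periodicity or Hardy space condition is assumed.
In the defocusing case they are the known plane, periodic and solitary waves.
In the focusing case there is exactly one further family, which has two
phases and is in general quasi-periodic. This gives the complete list of
traveling waves on the circle, which Badreddine had left open in the
focusing case.
\end{abstract}

\maketitle

\section{Introduction}

The Calogero--Moser derivative nonlinear Schr\"odinger equation is
\begin{equation}\label{CM}
i\partial_tu+\partial_x^2u+\sigma u\,(D+|D|)|u|^2=0,
\qquad D=-i\partial_x,\quad \sigma=\pm1 .
\end{equation}
The defocusing equation ($\sigma=-1$) was derived by Pelinovsky \cite{Pe} for
envelopes of internal waves in a deep fluid. The focusing equation
($\sigma=1$) was obtained by Abanov, Bettelheim and Wiegmann \cite{ABW} as a
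continuum limit of the Calogero--Sutherland system. On $L^2(\R)$ we have
$D+|D|=2D\Pi$, where $\Pi$ is the orthogonal projector onto the Hardy space
$L^2_+$ of the upper half-plane $\C_+$. On the space $C^2_b(\R)$ of functions
with two bounded continuous derivatives, we define $|D|\rho$ as the boundary
value of $-\partial_{\im z}$ applied to the Poisson extension of $\rho$.

By a \emph{bounded traveling wave} we mean a solution of the form
\[
u(t,x)=e^{i\omega t}U(x-ct),\qquad c,\omega\in\R,\quad 0\ne U\in C^2_b(\R).
\]
With $U=e^{icx/2}\psi$ and $E=c^2/4-\omega$, equation \eqref{CM} becomes
\begin{equation}\label{stat}
-\psi''+V\psi=E\psi,\qquad V=-\sigma(D+|D|)|\psi|^2 .
\end{equation}
Each solution of \eqref{stat} thus gives one traveling wave for every speed.

To state the result, we associate with $k_j\ge0$ and $\gamma_j\in\C$ the function
\begin{equation}\label{wj}
w_j(x)=e^{-ik_jx}+\gamma_je^{ik_jx}\ \text{ if } k_j>0,\qquad
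w_j(x)=x+i\gamma_j\ \text{ if } k_j=0 .
\end{equation}
We write $\Wr$ for the Wronskian determinant.

\begin{theorem}\label{main}
A nonzero function $\psi\in C^2_b(\R)$ solves \eqref{stat} with $E\in\R$ if and
only if, for some $\alpha\in\R$ and $A\in\C$, we have $E=\alpha^2$ and $\psi$
is one of the following.
\begin{itemize}
\item[(i)] A plane wave $\psi=Ae^{-i\alpha x}$.
\item[(ii)] A periodic wave: for some $k>0$ and $0<|\gamma|<1$,
\[
\psi=Ae^{-i\alpha x}\,
\frac{\alpha-k+(\alpha+k)\gamma e^{2ikx}}{1+\gamma e^{2ikx}},\qquad
\sigma|A|^2=\frac{1-|\gamma|^2}{|\gamma|^2(\alpha+k)-(\alpha-k)} .
\]
\item[(iii)] A solitary wave: for some $\gamma$ with $\re\gamma>0$,
\[
\psi=Ae^{-i\alpha x}\Big(\alpha-\frac{i}{x+i\gamma}\Big),\qquad
\sigma|A|^2=\frac{2\re\gamma}{1-2\alpha\re\gamma}.
\]
\item[(iv)] A two-phase wave: $\sigma=1$ and
\[
\psi=A\,\frac{\Wr(w_1,w_2,e^{-i\alpha x})}{\Wr(w_1,w_2)},\qquad
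|A|^2=\frac{\alpha+\beta}{(\alpha^2-k_1^2)(k_2^2-\alpha^2)} .
\]
Here $0\le k_1<k_2$, both $\alpha$ and $\beta$ lie in $(k_1,k_2)$,
\begin{equation}\label{gam}
|\gamma_j|^2=\frac{(\alpha-k_j)(\beta-k_j)}{(\alpha+k_j)(\beta+k_j)}
\ \text{ if }k_j>0,\qquad
\re\gamma_1=\frac{\alpha+\beta}{2\alpha\beta}\ \text{ if }k_1=0,
\end{equation}
and $\inf_\R|\Wr(w_1,w_2)|>0$. This last condition always holds if
$\alpha\ne\beta$.
\end{itemize}
\end{theorem}

In (iv), $|\psi|$ is periodic if $k_1/k_2$ is a positive rational number, and
quasi-periodic but not periodic if $k_1/k_2$ is irrational. If $k_1=0$, it is a
solitary wave on a periodic background, the two moving at the same speed.

\begin{corollary}\label{torus}
Let $\mathbb T=\R/2\pi\mathbb Z$ and $\N=\{1,2,\dots\}$. The traveling waves
of \eqref{CM} with nonzero profile $U\in H^2(\mathbb T)$ are exactly those with
\[
U=e^{i(\ell+\alpha)x}\psi,\qquad c=2(\ell+\alpha),\qquad
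\omega=\ell(\ell+2\alpha),\qquad \ell\in\mathbb Z,
\]
where $\psi$ is of type \textup{(i)}, of type \textup{(ii)} with $2k\in\N$ and
$\alpha\neq k$, or of type \textup{(iv)} with $2k_1,2k_2\in\N$. The profile
belongs to the Hardy space of the circle if and only if $\ell\ge0$.
\end{corollary}

For example, $(k_1,\alpha,\beta,k_2)=(\frac12,1,\frac32,2)$ gives the solution
$U(x-2t)$ of the focusing equation, where
\[
U=\frac{\sqrt{10}}2\cdot
\frac{1+5\zeta_1+5\zeta_2+9\zeta_1\zeta_2}{3+5\zeta_1-5\zeta_2-3\zeta_1\zeta_2},
\qquad \zeta_1=\frac{e^{ix}}{\sqrt6},\quad \zeta_2=\frac{e^{4ix}}{\sqrt{21}} .
\]

We now discuss earlier work. G\'erard and Lenzmann \cite{GL} classified the
traveling waves in $H^1(\R)$. These are the waves (iii) with $\alpha=0$.
Badreddine \cite{Ba} studied waves of the form $U(x-ct)$ in the Hardy space of
the circle. She classified them in the defocusing case. In the focusing case
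she found families of type (ii) and left the full classification as an open
problem. Corollary \ref{torus} with $\omega=0$ solves this problem, and shows
that one-phase waves do not exhaust the list.

The waves (ii) and (iii) are well known, see \cite{Pol,Pe,Ma1,ABW,Ma2}.
Determinant formulas for multiphase solutions are due to Matsuno
\cite{Ma1,Ma2}, solitons on a periodic background were studied by Chen and
Pelinovsky \cite{CP}, and dark multi-solitons of the focusing equation by Sun
\cite{Su}. The formula in (iv) is of the same algebraic type, and we do not
claim it as a new kind of formula. What we prove is that two phases can travel
at the same speed in the stated range of parameters, and that no other bounded
traveling wave exists. For the Benjamin--Ono equation, the corresponding
theorem is due to Amick and Toland \cite{AT}. In that case every bounded
traveling wave is constant, periodic or solitary.

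Our method comes from Pocovnicu's classification of the traveling waves of the
cubic Szeg\"o equation on the line \cite{Po}. She uses the spectral theory of a
self-adjoint operator from the Lax pair to show that a certain inner function
is a finite Blaschke product, so that the wave is rational. She then bounds its
degree by commuting this operator with multiplication by $x$, whose commutator
with $\Pi$ has rank one. We use the same two ingredients, with the operator
\begin{equation}\label{L}
L=D-\sigma\psi\Pi\bar\psi
\end{equation}
of \cite{GL}. Since $\psi$ does not decay, there is no compact Hankel operator
or trace class perturbation to work with, and the finite Blaschke product
appears in the spectral variable instead of the space variable.

In Section \ref{s:jost} we construct solutions $y_k\approx e^{ikx}$ of
$-y''+Vy=k^2y$. They exist because $V$ is holomorphic in $\C_+$, as in
Gasymov's work on periodic potentials \cite{Ga}. We also map them to solutions
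of the equation with potential $\bar V$. This map is a stationary form of the
Lax pair of Pelinovsky and Grimshaw \cite{PG}.

In Section \ref{s:lax} we conjugate $L$ by multiplication by $x-iR$ and express
$y_k$ through the resolvent. Self-adjointness then gives polynomial bounds on
$y_k$ and a Herglotz function $C(k)$. In Section \ref{s:rat} we deduce that
$e^{-ikx}y_k$ can be normalized to be a polynomial in $k$. Hence $V$ is obtained
from the zero potential by finitely many Darboux transformations, in the sense
of Burchnall--Chaundy \cite{BC} and Crum \cite{Cr}. In Section \ref{s:class} we
find that
\[
C(k)=\frac{k+\beta}{k-\alpha}\prod_{j}\frac{k-k_j}{k+k_j},
\]
and the interlacing of zeros and poles leaves room for at most two factors.
Interlacing plays a similar role for the multiphase Benjamin--Ono solutions in
\cite{DK,GK}. Section \ref{s:expl} verifies the explicit formulas and completes
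the proofs.

Two questions remain open after this work. The first is the stability of the
waves (iv). The second is the classification for the finite depth equation of
\cite{Pe}, where the potential is no longer holomorphic in a half-plane.

\section{Jost solutions associated with a traveling wave}\label{s:jost}

In Sections \ref{s:jost}--\ref{s:class}, $\psi\in C^2_b(\R)$ is a nonzero
solution of \eqref{stat}. We set
\[
\rho=|\psi|^2,\qquad H=D^2+V,\qquad \bar H=D^2+\bar V .
\]
The operator $|D|$ maps the H\"older space $C_b^{j+1,1/2}$ into $C_b^{j,1/2}$
for $j\ge0$. A bootstrap in \eqref{stat} shows that all the derivatives of
$\psi$ and $V$ are bounded. If $\rho$ also denotes the Poisson extension, then
$V=2i\sigma\partial_z\rho$. Thus $V$ is holomorphic in $\C_+$ and smooth up to
the boundary. By the gradient estimate for bounded harmonic functions, there
is $K>0$ such that
\begin{equation}\label{Vb}
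|V(z)|\le \frac{K}{1+\im z}\quad\text{on }\cj{\C_+} .
\end{equation}
On $\R$ we have $V-\bar V=2i\sigma\rho'$.

Every solution of $Hy=k^2y$ on $\R$ extends holomorphically to $\C_+$ as a
solution of the same equation. Likewise, every solution of $\bar Hy=k^2y$
extends to the lower half-plane $\C_-$, with potential $\cj{V(\bar z)}$.
We say that a solution \emph{decays} at $+\infty$ or $-\infty$ if $y$ and $y'$
tend to zero there. By Gronwall's inequality on vertical segments, this may be
checked on any horizontal line. Since Wronskians are constant, a nonzero
solution that decays at one end spans the space of solutions that are bounded,
together with their derivative, at that end.

Let $\Omega=\C\setminus(-\infty,0]$ and $\eta(k)=\max(|\im k|,\re k)$.

\begin{lemma}\label{ricc}
Let $k\in\Omega$, $\eta=\eta(k)$, and let $t\ge0$ satisfy
$4K\le\eta^2(1+t)$. The equation
\begin{equation}\label{riccati}
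n'+2ikn+n^2=V
\end{equation}
has exactly one holomorphic solution $n_k$ on $\{\im z>t\}$ with
$|n_k|\le\eta/4$. It is continuous up to the boundary, and
\begin{equation}\label{nb}
|n_k(z)|\le\frac{K}{\eta\,(1+\im z)} .
\end{equation}
For $t$ large, it depends holomorphically on $k$, locally in $\Omega$.
\end{lemma}

\begin{proof}
Choose $\theta\in\{1,-1,i\}$ with $\im(k\theta)=\eta$. For bounded holomorphic
$n$, equation \eqref{riccati} is equivalent to
\[
n(z)=-\theta\int_0^\infty e^{2ik\theta s}(V-n^2)(z+\theta s)\,ds .
\]
On the ball $\|n\|_\infty\le\eta/4$, the right-hand side has norm at most
$(\eta^2/4+\eta^2/16)/(2\eta)<\eta/4$ and Lipschitz constant at most $1/4$.
This gives existence and uniqueness. Taking the supremum over
$\{\im z\ge s\}$ in the integral equation gives \eqref{nb}. The same
contraction, with the same $\theta$, works for nearby values of $k$ and is
holomorphic in $k$.
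\end{proof}

The \emph{Jost solution} $y_k$ is the solution of $Hy=k^2y$ on $\cj{\C_+}$ such
that $y_k'/y_k=ik+n_k$ for large $\im z$. It is defined up to a nonzero factor.
Locally in $k$ we normalize it by $y_k(it)=1$ with $t$ large, which makes it
holomorphic in $k$. We put
\[
Y_k(z)=e^{-ikz}y_k(z).
\]

By \eqref{nb}, $y_k$ decays at $\pm\infty$ when $\pm\im k>0$. For non-real $k$,
the solutions $y_k$ and $y_{-k}$ are independent, because
$2ik+n_k-n_{-k}\ne0$ for large $\im z$. It follows that
\[
E\ge0 .
\]
Indeed, if $E=k^2$ with $k$ non-real, the bounded solution $\psi$ would be
proportional to both $y_k$ and $y_{-k}$.

If $|\im k|$ is large, we can take $t=0$ in Lemma \ref{ricc}. We integrate
\eqref{nb} along the polygonal path through $0$, $i|z|$, $\re z+i|z|$ and $z$.
This yields
\begin{equation}\label{growth}
|Y_k(z)|+|Y_k'(z)|\le C_k(1+|z|)^{1/4}\quad\text{on }\cj{\C_+},
\text{ for $|\im k|$ large}.
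\end{equation}

We now introduce the differential operator on $\R$
\begin{equation}\label{T}
T=D^2-\sigma\rho D+V-E-i\sigma\bar\psi\psi' .
\end{equation}
If $Hy=k^2y$, we set $\eps=k^2-E$ and $W=\psi'y-\psi y'$. Then
\[
W'=\eps\psi y,\qquad Ty=\eps y-i\sigma\bar\psi W .
\]
In particular $T\psi=0$. If $\eps\ne0$, we also set
\begin{equation}\label{yminus}
\varphi=\frac{iW}{\eps},\qquad y^-=\frac{Ty}{\eps}=y-\sigma\bar\psi\varphi,
\qquad\text{so that } D\varphi=\psi y .
\end{equation}

\begin{lemma}\label{Tlem}
If $Hy=k^2y$, then $\bar H\,Ty=k^2\,Ty$. If $k$ is not real, $Ty_k$ is a nonzero
multiple of $\cj{y_{-\bar k}}$. If $\eps$ is real and nonzero, then
\begin{equation}\label{wron}
\bar y\,(y^-)'-\bar y'\,y^-
=-i\Big(\sigma\rho|y|^2-2\im(\bar yy')+\frac{\sigma}{\eps}|W|^2\Big).
\end{equation}
\end{lemma}

\begin{proof}
If $\eps=0$, then $W$ is constant and $Ty$ is a multiple of $\bar\psi$.
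Let $\eps\ne0$. From $\varphi'=i\psi y$ and
$\rho y'=\bar\psi\psi'y-\bar\psi W$ we get
\[
(\bar\psi\varphi)''=(\bar V-E)\bar\psi\varphi+i(2\rho'y-\bar\psi W)
=(\bar V-k^2)\bar\psi\varphi+2i\rho'y .
\]
Since $y''=(\bar V-k^2)y+2i\sigma\rho'y$, it follows that $\bar Hy^-=k^2y^-$.

Let $k$ be non-real. Then $\eps\neq0$, and both $y_k^-$ and
$\cj{y_{-\bar k}}$ solve this equation and decay at the same end.Hence they are proportional. If $y_k^-=0$, then $D\varphi=\sigma\rho\varphi$ and
$|\varphi|$ is constant. As $\varphi$ tends to zero at one end, $\varphi=0$, and
then $y_k=0$, which is absurd.

Finally, \eqref{wron} follows by inserting
$(y^-)'=y'-\sigma\bar\psi'\varphi-i\sigma\rho y$.
\end{proof}

\section{Spectral properties of the Lax operator}\label{s:lax}

The operator $L$ in \eqref{L} is self-adjoint on $L^2(\R)$ with domain
$H^1(\R)$, since it is a bounded symmetric perturbation of $D$. For $k^2\ne E$
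we put $Y_k^-(z)=e^{-ikz}y_k^-(z)$ on $\cj{\C_-}$. For $R>0$ we put
\begin{equation}\label{CR}
C_R(k)=\frac{Y_k^-(-iR)}{Y_k(iR)} .
\end{equation}
This quotient does not depend on the normalization of $y_k$.

\begin{proposition}\label{key}
Let $R>0$ and $|\im k|\ge1/R$. Then $Y_k(iR)\ne0$, and
\begin{gather}
\Big|\frac{Y_k(z)}{Y_k(iR)}-1\Big|
\le\frac{\|\psi\|_\infty^2\,|z-iR|}{|\im k|\sqrt{R\im z}}
\quad\text{for } z\in\C_+,\label{Yb}\\
|C_R(k)-1|\le\frac{2\|\psi\|_\infty^2}{|\im k|},\qquad
\sigma\im k\,\im C_R(k)\ge0 .\label{herg}
\end{gather}
\end{proposition}

\begin{proof}
Let $b=\psi/(x-iR)$, so that $\|b\|_2^2\le\pi\|\psi\|_\infty^2/R$, and let
\[
L_R=L-\frac{i}{x-iR}=L+\frac{R-ix}{x^2+R^2}.
\]
The imaginary part of $L_R$ has norm at most $1/(2R)$. Hence $L_R+k$ is
invertible for $|\im k|>1/(2R)$, and $h_k=(L_R+k)^{-1}b$ is holomorphic in $k$
there. We claim that for these $k$
\begin{equation}\label{rep}
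\begin{aligned}
Y_k(z)&=Y_k(iR)\big(1+\sigma(z-iR)\,\Pi(\bar\psi h_k)(z)\big),\\
Y_k^-(-iR)&=Y_k(iR)\Big(1-\frac{\sigma R}{\pi}\langle h_k,b\rangle\Big),
\end{aligned}
\end{equation}
where $\langle h,b\rangle=\int_\R h\bar b$. By analytic continuation in each of
the two half-planes, it is enough to prove \eqref{rep} for large $|\im k|$.

For such $k$, let $\varphi$ be given by \eqref{yminus} with $y=y_k$, and put
$\Phi=e^{-ikx}\varphi$ and $h=\Phi/(x-iR)$. Then
\[
(D+k)\Phi=\psi Y_k,\qquad \sigma\bar\psi\Phi=Y_k-Y_k^- ,
\]
and $h\in H^1(\R)$ by \eqref{growth}. By Lemma \ref{Tlem}, $Y_k^-(z)$ is a
multiple of $\cj{Y_{-\bar k}(\bar z)}$, so it satisfies the bound
\eqref{growth} in $\C_-$. Therefore, in the decomposition
\begin{equation}\label{split}
\sigma\bar\psi h=\frac{Y_k-Y_k(iR)}{x-iR}+\frac{Y_k(iR)-Y_k^-}{x-iR},
\end{equation}
the first term belongs to $L^2_+$ and the second to its orthogonal complement.
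The first term is thus $\sigma\Pi(\bar\psi h)$. Dividing
$(D+k)\Phi=\psi Y_k$ by $x-iR$, we obtain
\[
(D+k)h-\frac{ih}{x-iR}=Y_k(iR)\,b+\sigma\psi\Pi(\bar\psi h).
\]
This means that $h=Y_k(iR)h_k$, and the first formula in \eqref{rep} follows.
By Cauchy's formula, the second term in \eqref{split} takes the value
$-\frac{\sigma}{2\pi i}\langle h,b\rangle$ at $-iR$. This is the second formula.

Since $Y_k\not\equiv0$, \eqref{rep} shows that $Y_k(iR)\ne0$. If
$|\im k|\ge1/R$, then
\[
\im\langle b,h_k\rangle=\im\langle(L_R+k)h_k,h_k\rangle
\]
has the sign of $\im k$ and modulus at least $\frac12|\im k|\|h_k\|_2^2$.
In particular $\|h_k\|_2\le2\|b\|_2/|\im k|$, and \eqref{herg} follows. For
\eqref{Yb} we use in addition the bound
$|\Pi F(z)|\le\|F\|_2/\sqrt{4\pi\im z}$.
\end{proof}

We shall use the following elementary fact twice. If $F$ is holomorphic on a
disk of radius $r$ with center $k_0$, and $|F(k)|\le1+|\im k|^{-M}$ there, then
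\begin{equation}\label{subh}
|F(k_0)|\le C_M(1+r^{-M}).
\end{equation}
To see this, average the subharmonic function $\log|F|$ over the disk, and use
the local integrability of $\log|\im k|$.

\begin{proposition}\label{two}
There are at most two numbers $k>0$ with $k^2\ne E$ such that $Ty_k$ is a
multiple, possibly zero, of $\cj{y_k}$.
\end{proposition}

\begin{proof}
On any compact subset of $\Omega$, the function $F_R=(k^2-E)C_R$ is holomorphic
for large $R$. We first show that the family $(F_R)$ is locally bounded. Away
from the real axis this follows from \eqref{herg}.

Let $k$ vary in a compact subset of $\{\re k>0\}$. Integrating \eqref{nb} along
the imaginary axis gives $|Y_k(iR)|^{-1}\le CR^M$ for some $M\geq1$. For $v=Ty_k$,
the functions $v_\pm=v\pm v'/(ik)$ satisfy
\[
v_\pm'=\pm ikv_\pm\pm\frac{\cj{V(\bar z)}}{ik}\,v .
\]
Gronwall's inequality and \eqref{Vb} give $|v(-iR)|\le Ce^{R\re k}R^M$, after
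increasing $M$. Hence $|F_R|\le CR^{2M}$. We use this bound when $|\im k|<1/R$,
and \eqref{herg} otherwise. This gives $|F_R(k)|\le C(1+|\im k|^{-2M})$
uniformly in $R$, and \eqref{subh} proves local boundedness.

By Montel's theorem, along a sequence $R\to\infty$ the functions $C_R$ converge
to a function $C$ that is holomorphic on $\Omega\setminus\{\sqrt E\}$ and
satisfies \eqref{herg}. If $C$ is constant, then $C=1$. Otherwise, the sign
condition in \eqref{herg} shows that $C$ is real and $\sigma C'>0$ on
$(0,\infty)\setminus\{\sqrt E\}$. In both cases $C$ has at most two zeros in
this set.

Finally, let $k$ be as in the statement, with $y_k^-=\lambda\cj{y_k}$. Then
$y_k^-(-iR)=\lambda\cj{y_k(iR)}$. Thus $|C_R(k)|=|\lambda|e^{-2kR}$ for large
$R$, and $C(k)=0$.
\end{proof}

\section{A rationality theorem}\label{s:rat}

We call a differential operator \emph{monic} of order $N$ if it has the form
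$\cD=D^N+q_1D^{N-1}+\dots+q_N$. Its symbol
$Q(z,k)=e^{-ikz}\cD e^{ikz}$ is a monic polynomial in $k$.

\begin{theorem}\label{rational}
There is a unique monic operator $\cD$, with coefficients holomorphic in $\C_+$
and smooth on $\cj{\C_+}$, with the following two properties.
\begin{itemize}
\item[(a)] For every $k\in\C$, $\cD e^{ikz}$ is a nonzero solution of $Hy=k^2y$.
\item[(b)] For non-real $k$, this solution is proportional to $y_k$.
\end{itemize}
\end{theorem}

\begin{proof}
For $z\in\C_+$ and non-real $k$, we consider the diagonal Green's function
\[
G(z,k)=\frac{y_k(z)\,y_{-k}(z)}{y_k'y_{-k}-y_ky_{-k}'} .
\]
It is holomorphic and odd in $k$. We first prove that it is rational.

For $\re k>0$, let $s_k$ be the solution of $Hs=k^2s$ that equals
$\cj{Ty_{\bar k}}$ on $\R$. It is holomorphic in $k$. By Lemma \ref{Tlem}, it is
a nonzero multiple of $y_{-k}$ when $k$ is not real. Replacing $y_{-k}$ by
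$s_k$, we extend $G$ meromorphically to $\{\re k>0\}$. The denominator
$\Wr(s_k,y_k)$ does not depend on $z$. By Proposition \ref{two} it has at most
three zeros, one of them possibly at $\sqrt E$. Since $G$ is odd, it is
meromorphic on $\C\setminus\{0\}$, with finitely many poles.

Let $\nu=|\im k|>0$ and $R=\max(1,4K)(1+\nu^{-2})$. Then $R\ge1/\nu$, and
$|n_{\pm k}(iR)|\le\nu/4$ by \eqref{nb}. Evaluating the Wronskian at $iR$ gives
\[
G(z,k)=\frac{Y_k(z)}{Y_k(iR)}\cdot\frac{Y_{-k}(z)}{Y_{-k}(iR)}\cdot
\frac1{2ik+n_k(iR)-n_{-k}(iR)} .
\]
By \eqref{Yb}, we have $|G|\le C(1+\nu^{-5})$, locally uniformly in $z$.
Moreover, $2ikG\to1$ as $k\to\infty$ along the imaginary axis. We apply
\eqref{subh} on disks of radius $|k|/2$, for $|k|$ small and for $|k|$ large.
It shows that $G=O(|k|^{-5})$ near $0$ and that $G$ is bounded near $\infty$.
Thus $G(z,\cdot)$ is rational, with a denominator independent of $z$. As $2ikG$
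is even in $k$, we have $2ikG=1+O(k^{-2})$ at infinity, locally uniformly in $z$.

The function $m=y_k'/y_k$ equals $(1+\partial_zG)/(2G)$. It is therefore
rational in $k$, and $m=ik+O(1/k)$ at infinity, locally uniformly in $z$. Write
$m(i,k)=a_1(k)/a_0(k)$ with coprime polynomials, $a_0$ being monic. Let
$\tilde y_k$ solve $Hy=k^2y$ with $\tilde y_k(i)=a_0(k)$ and
$\tilde y_k'(i)=a_1(k)$. This solution is entire in $k$, is never the zero
solution, and is proportional to $y_k$ for non-real $k$. For large $|k|$,
\[
Q(z,k):=e^{-ik(z-i)}\tilde y_k(z)
=a_0(k)\exp\int_i^z\big(m(z',k)-ik\big)\,dz'=a_0(k)\big(1+o(1)\big).
\]
By Liouville's theorem, $Q(z,\cdot)$ is a monic polynomial of the same degree as
$a_0$. Its coefficients are linear combinations of the functions $Q(\cdot,k)$
for finitely many $k$, so they have the stated regularity. We let $\cD$ be the
operator with symbol $Q$.

If $\tilde Q$ is the symbol of a second such operator, then $Q/\tilde Q$ is a
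rational function of $k$ alone, by (b). It has no zeros or poles, by (a). Hence
it equals $1$.
\end{proof}

\section{Classification of traveling waves}\label{s:class}

From now on $y_k=\cD e^{ikz}=e^{ikz}Q(z,k)$ for all $k\in\C$. By (a), we have
$H\cD=\cD D^2$. The $N$-dimensional space $\cW=\ker\cD$ is therefore invariant
under $D^2$, and consists of exponential polynomials. Let $f$ be the Wronskian
of a basis of $\cW$, with $f=1$ if $N=0$. By Abel's formula, $f$ has no zeros
in $\cj{\C_+}$ and $q_1=-Df/f$. Comparing the coefficients of $D^N$ in
$H\cD=\cD D^2$, we get
\begin{equation}\label{Vf}
V=-2(\log f)'' .
\end{equation}

By (a), $\cW$ contains no pure exponential $e^{ikz}$, including the constant
$1$. Hence each eigenspace of $D^2$ in $\cW$ is a line. For the eigenvalue $0$,
it is spanned by a function $z+i\gamma_0$. For an eigenvalue $\kappa^2\ne0$, it
is spanned by a function $e^{-i\kappa z}+\gamma_\kappa e^{i\kappa z}$ with
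$\gamma_\kappa\ne0$. In the latter case $y_\kappa$ and $y_{-\kappa}$ are
dependent. So $\kappa$ is real, and we take $\kappa>0$.

Let $\mathcal K$ be the set of these positive numbers $\kappa$. Let $d_\kappa$
be the algebraic multiplicity of $\kappa^2$, and $d\ge0$ that of the eigenvalue
$0$.

On $\R$, let $\cD^\sharp w=(-1)^N\cj{\cD\bar w}$. This is the monic operator
with kernel $\cj{\cW}$.

\begin{lemma}\label{inter}
There are $\alpha\in\R$ and $A\in\C$ such that $E=\alpha^2$ and
$\psi=A\cD e^{-i\alpha x}$. For any such $\alpha$, there is $\beta\in\R$ such that
\begin{gather}
T\cD=\cD^\sharp(D+\alpha)(D+\beta),\label{TD}\\
\sigma|\psi|^2=-2\re\frac{Df}{f}-(\alpha+\beta).\label{dens}
\end{gather}
Moreover,
\begin{equation}\label{real}
\begin{aligned}
(\alpha-\kappa)(\beta-\kappa)&=|\gamma_\kappa|^2(\alpha+\kappa)(\beta+\kappa)
&&\text{for }\kappa\in\mathcal K,\\
2\alpha\beta\re\gamma_0&=\alpha+\beta&&\text{if }d\ge1 .
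\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{Tlem}, $T\cD e^{ikx}=p(k)\cD^\sharp e^{ikx}$ for non-real $k$,
with $p(k)$ independent of $x$. For each $x$, this exhibits $p$ as a quotient of
monic polynomials of degrees $N+2$ and $N$. For every $k$ there is an $x$ at
which the denominator is nonzero. Thus $p$ is a monic quadratic polynomial, and
$T\cD=\cD^\sharp p(D)$.

Let $a=\sqrt E\ge0$. Then $Ty_a=-i\sigma\bar\psi W$, where
$W=\psi'y_a-\psi y_a'$ is constant. If $W=0$, then $\psi$ is a multiple of
$y_a$. If $W\ne0$, then $\bar\psi$ is a multiple of
$\cD^\sharp e^{iax}=\pm\cj{y_{-a}}$. This proves the first assertion.

Since $T\psi=0$, we have $p(-\alpha)=0$, which gives \eqref{TD} with some
$\beta\in\C$. The coefficients of $D^{N+1}$ in \eqref{TD} satisfy
$q_1-\sigma\rho=-\bar q_1+\alpha+\beta$. So $\beta$ is real and \eqref{dens}
holds.

By \eqref{TD}, $(D+\alpha)(D+\beta)$ maps $\cW$ into $\cj\cW$. As it commutes
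with $D^2$, it maps each eigenvector $w$ of $D^2$ in $\cW$ to a multiple of
$\bar w$. Writing this out gives \eqref{real}.
\end{proof}

Formula \eqref{dens} says that $\Theta=\bar f/f$ solves
$D\Theta=(\sigma|\psi|^2+\alpha+\beta)\Theta$. This is the counterpart of the
equation for the inner function in \cite{Po}.

\begin{lemma}\label{asym}
There is $\delta>0$ such that, as $R\to\infty$,
\[
Q(iR,k)=\prod_{\kappa\in\mathcal K}(k+\kappa)^{d_\kappa}
\sum_{j=0}^db_j(R)\,k^{d-j}+O(e^{-\delta R}),
\]
locally uniformly in $k$. Here $b_0=1$ and $b_j=O(R^{-j})$. If $d=1$, then
$b_1=R^{-1}+O(R^{-2})$.
\end{lemma}

\begin{proof}
The elements of the generalized eigenspace of $\kappa^2$ have the form
$Pe^{-i\kappa z}+\tilde Pe^{i\kappa z}$, with polynomials $P$ and $\tilde P$.
The map that deletes the second term commutes with $D^2$. It is injective,
since otherwise its kernel would contain the eigenvector $e^{i\kappa z}$. The
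operator $D^2-\kappa^2$ lowers the degree of $P$ by exactly one. Hence the range
of this map is $\{Pe^{-i\kappa z}:\deg P<d_\kappa\}$.

Let $\cW'$ be the space obtained from $\cW$ by these deletions. Its Wronskian
is an exponential times a nonzero polynomial, and the deleted terms are
exponentially smaller than the retained ones at $z=iR$. By Cramer's rule, the
coefficients of $\cD$ at $iR$ differ by $O(e^{-\delta R})$ from those of the
monic operator with kernel $\cW'$.

This last operator is $\cD_0\prod_\kappa(D+\kappa)^{d_\kappa}$, where $\cD_0$ is
monic and its kernel is a $d$-dimensional space of polynomials. Cramer's rule,
in a basis with distinct degrees, shows that the coefficient of $D^{d-j}$ in
$\cD_0$ is $O(|z|^{-j})$. If $d=1$, the kernel is spanned by a polynomial
$z+z_0$, and $\cD_0=D+i/(z+z_0)$.
\end{proof}

\begin{proposition}\label{count}
The operator $D^2$ has simple eigenvalues $k_1^2<\dots<k_N^2$ on $\cW$, with
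$k_j\ge0$, and $N\le2$. If $N=2$, then $\sigma=1$ and
$\alpha,\beta\in(k_1,k_2)$.
\end{proposition}

\begin{proof}
Choose $z\in\C_+$ with $Q(z,0)\ne0$, and take $k=i/R$ in \eqref{Yb}. We obtain
$|Q(z,i/R)|\le CR^{3/2}|Q(iR,i/R)|$. By Lemma \ref{asym}, the right-hand side is
$O(R^{3/2-d})$. Hence $d\le1$.

By \eqref{TD}, the function \eqref{CR} is
\begin{equation}\label{CRQ}
C_R(k)=\frac{k+\beta}{k-\alpha}\cdot
\frac{(-1)^N\,\cj{Q(iR,-\bar k)}}{Q(iR,k)} .
\end{equation}
By Lemma \ref{asym}, for non-real $k$ it converges as $R\to\infty$ to
\[
C(k)=\frac{k+\beta}{k-\alpha}\prod_{\kappa\in\mathcal K}
\Big(\frac{k-\kappa}{k+\kappa}\Big)^{d_\kappa}.
\]
By \eqref{herg}, $\sigma\im C\ge0$ on $\C_+$. So if $C$ is not constant, its
zeros and poles are simple and $\sigma C$ is strictly increasing on every real
interval free of poles.

If $\alpha+\beta=0$, the first factor of $C$ equals $1$. If
$\alpha+\beta\ne0$, then \eqref{real} shows that neither $|\alpha|$ nor
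$|\beta|$ belongs to $\mathcal K$. In both cases, each $\kappa\in\mathcal K$ is
a zero of $C$ of order $d_\kappa$, and $-\kappa$ is a pole. Hence $d_\kappa=1$,
and all the eigenvalues are simple.

Suppose that $d=1$. By \eqref{real}, either $\alpha\beta\ne0$ or
$\alpha=\beta=0$. So $C(0)$ is finite and nonzero. From \eqref{CRQ} and Lemma
\ref{asym},
\[
C_R(i/R)\longrightarrow C(0)\,\frac{i-1}{i+1}=iC(0)\qquad\text{as }R\to\infty .
\]
Therefore \eqref{herg} gives $\sigma C(0)>0$.

Now let $N\ge2$, so that $C$ is not constant. For $1\le j<N$ we have shown that
$\sigma C(k_j)\ge0$ and $C(k_{j+1})=0$. By monotonicity, each interval
$(k_j,k_{j+1})$ contains a pole of $C$. The only possible positive pole is
$\alpha$. Hence $N=2$ and $k_1<\alpha<k_2$.

On $(-k_2,-k_1)$, the function $\sigma C$ increases from $-\infty$ to $+\infty$
if $k_1>0$, and from $-\infty$ to $\sigma C(0)>0$ if $k_1=0$. It thus has a zero
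there, which can only be $-\beta$. Finally, on $(k_2,\infty)$ the function
$\sigma C$ increases from $0$ to $\sigma$. Hence $\sigma=1$.
\end{proof}

\section{The explicit waves and the proofs of the main results}\label{s:expl}

We begin with a converse to Lemma \ref{inter}.

\begin{lemma}\label{suff}
Let $\cW$ be spanned by functions \eqref{wj} with distinct $k_j$, let $f$ be
their Wronskian, and let $\cD$ be the monic operator with kernel $\cW$. Assume
that the coefficients of $\cD$ and all their derivatives are bounded on
$\cj{\C_+}$. If $\psi=A\cD e^{-i\alpha x}$ satisfies \eqref{dens} with
$\alpha,\beta\in\R$, then it solves \eqref{stat} with $E=\alpha^2$.
\end{lemma}

\begin{proof}
The operator $\cD D^2$ vanishes on $\cW$, so it is divisible by $\cD$ on the
right. Comparing coefficients gives Crum's identity $\cD D^2=(D^2+V)\cD$, with
$V$ as in \eqref{Vf}. Hence $(D^2+V)\psi=\alpha^2\psi$. The function $F=-Df/f$
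is bounded and holomorphic in $\C_+$, so $|D|F=DF$ and $|D|\bar F=-D\bar F$.
By \eqref{dens}, $-\sigma(D+|D|)|\psi|^2=-2DF=V$.
\end{proof}

Let us examine the case $N=1$. Then $f=w$ is of the form \eqref{wj}, with
parameters $k$ and $\gamma$, and
\[
\cD e^{-i\alpha x}=-e^{-i\alpha x}\Big(\alpha+\frac{Dw}{w}\Big).
\]
If $k>0$, we have $\gamma\ne0$, and $w$ has no zeros in $\cj{\C_+}$ exactly when
$|\gamma|<1$. On $\R$,
\[
-2\re\frac{Dw}{w}=\frac{2k(1-|\gamma|^2)}{|w|^2},\qquad
\Big|\alpha+\frac{Dw}{w}\Big|^2
=\alpha^2-k^2+2k\,\frac{|\gamma|^2(\alpha+k)-(\alpha-k)}{|w|^2}.
\]
If $k=0$, then $w$ has no zeros in $\cj{\C_+}$ exactly when $\re\gamma>0$, and
\[
-2\re\frac{Dw}{w}=\frac{2\re\gamma}{|w|^2},\qquad
\Big|\alpha+\frac{Dw}{w}\Big|^2=\alpha^2+\frac{1-2\alpha\re\gamma}{|w|^2}.
\]
Since $|w|$ is not constant, \eqref{dens} holds for some real $\beta$ if and only
if $|A|$ is as in (ii) or (iii). In that case
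\begin{equation}\label{amp1}
\alpha+\beta=-\sigma|A|^2(\alpha^2-k^2).
\end{equation}
By Lemma \ref{suff}, the functions (ii) and (iii) are solutions.

In the next two lemmas, $0\le k_1<k_2$, $\alpha,\beta\in(k_1,k_2)$, and
$\gamma_1,\gamma_2$ satisfy \eqref{gam}. We let $f=\Wr(w_1,w_2)$, and $\cD$ is
the monic operator with kernel spanned by $w_1$ and $w_2$.

\begin{lemma}\label{reg}
If $\alpha\ne\beta$, then $\inf_\R|f|>0$. Whenever $\inf_\R|f|>0$, the
coefficients of $\cD$ and all their derivatives are bounded on $\cj{\C_+}$.
\end{lemma}

\begin{proof}
For $k_j>0$ put $\zeta_j=\gamma_je^{2ik_jz}$. Then $|\zeta_j|\le|\gamma_j|<1$ on
$\cj{\C_+}$.

Assume first that $k_1>0$, and let $s=(k_2-k_1)/(k_2+k_1)$. Up to a constant
factor,
\[
f=e^{-i(k_1+k_2)z}(1+s\zeta_1)\,\chi,\qquad
\chi=\frac{s+\zeta_1}{1+s\zeta_1}-\zeta_2 .
\]
For $a,b\in(0,1)$ we have $\artanh\sqrt{ab}\le\frac12(\artanh a+\artanh b)$,
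with equality only if $a=b$, as one sees from the power series. Moreover,
\[
\artanh\frac{\alpha-k_1}{\alpha+k_1}+\artanh\frac{k_2-\alpha}{k_2+\alpha}
=\frac12\log\frac{k_2}{k_1}=\artanh s,
\]
and the same holds with $\beta$ in place of $\alpha$. Thus \eqref{gam} gives
$\artanh|\gamma_1|+\artanh|\gamma_2|\le\artanh s$. It follows that
\[
\Big|\frac{s+\zeta_1}{1+s\zeta_1}\Big|
\ge\frac{s-|\gamma_1|}{1-s|\gamma_1|}\ge|\gamma_2| ,
\]
and the last inequality is strict if $\alpha\ne\beta$. In that case $|\chi|$ is
bounded below on $\cj{\C_+}$. If $\alpha=\beta$, the only zero of $\chi$ in the
bidisk $|\zeta_j|\le|\gamma_j|$ is $(-|\gamma_1|,|\gamma_2|)$. This point can
only be approached as $\im z\to0$. So $|\chi|$ is bounded below on $\cj{\C_+}$
as soon as it is bounded below on $\R$.

Assume now that $k_1=0$, and let $r=1/k_2$ and $g=\re\gamma_1>r$. Up to a
constant factor,
\[
f=e^{-ik_2z}(w_1+ir)\,\chi,\qquad \chi=\frac{w_1-ir}{w_1+ir}-\zeta_2 .
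\]
On $\cj{\C_+}$ we have $\im w_1\ge g$. The function
$a\mapsto\log\frac{a-r}{a+r}$ is strictly concave for $a>r$, and $g$ is the
mean of $1/\alpha$ and $1/\beta$. Therefore
\[
\Big|\frac{w_1-ir}{w_1+ir}\Big|\ge\frac{g-r}{g+r}\ge|\gamma_2| .
\]
The first inequality is strict except at one real point. The second is strict
if $\alpha\ne\beta$. Since $|\chi|\ge1-|\gamma_2|-o(1)$ at infinity, we conclude
as before.

In both cases, Cramer's rule expresses the coefficients of $\cD$ and their
derivatives as bounded functions divided by powers of $\chi$.
\end{proof}

\begin{lemma}\label{amp2}
If $f$ has no real zeros, then on $\R$
\[
-2\re\frac{Df}{f}-(\alpha+\beta)
=\frac{\alpha+\beta}{(\alpha^2-k_1^2)(k_2^2-\alpha^2)}\,
\big|\cD e^{-i\alpha x}\big|^2 .
\]
\end{lemma}

\begin{proof}
Let $\cD_1=D-Dw_1/w_1$ and $\psi_1=A_1\cD_1e^{-i\alpha x}$, where
$|A_1|^2=(\alpha+\beta)/(\alpha^2-k_1^2)$. By \eqref{gam}, $\psi_1$ is a solution
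of type (ii) or (iii) with $\sigma=-1$. By \eqref{amp1}, it satisfies
\eqref{dens} with $w_1$ in place of $f$ and with the given $\beta$. The operator
$\cD_1$ has the properties (a) and (b) of Theorem \ref{rational} for $\psi_1$.
So \eqref{TD} holds for $\cD_1$ and the operator $T_1$ attached to $\psi_1$.

Let $y=\cD_1w_2=-if/w_1$. It solves the linear equation of $\psi_1$ at the
energy $k_2^2$. By \eqref{gam}, $(D+\alpha)(D+\beta)w_2$ is a multiple of
$\bar w_2$. Hence $T_1y$ is a multiple of $\bar y$, and the left-hand side of
\eqref{wron} vanishes. Dividing by $|y|^2$, we get
\[
-|\psi_1|^2-2\re\frac{Dy}{y}
=\frac1{k_2^2-\alpha^2}\Big|\Big(D-\frac{Dy}{y}\Big)\psi_1\Big|^2 .
\]
By \eqref{dens} for $\psi_1$, the left-hand side equals
$-2\re(Df/f)-(\alpha+\beta)$. Since $(D-Dy/y)\cD_1=\cD$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Plane waves are solutions with $V=0$, and we have checked (ii) and (iii).
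The functions (iv) are solutions by Lemmas \ref{suff}, \ref{reg} and \ref{amp2}.

Conversely, let $\psi$ be a nonzero solution. By Lemma \ref{inter} and
Proposition \ref{count}, $\psi=A\cD e^{-i\alpha x}$, where $\cD$ has order
$N\le2$ and its kernel is spanned by functions \eqref{wj}. If $N=0$, we obtain
(i). If $N=1$, the absence of zeros of $f$ in $\cj{\C_+}$ and \eqref{dens} give
(ii) or (iii).

If $N=2$, then $\sigma=1$, $\alpha,\beta\in(k_1,k_2)$, and \eqref{real} is
\eqref{gam}. Comparing \eqref{dens} with Lemma \ref{amp2} gives the value of
$|A|$. It remains to prove that $\inf_\R|f|>0$. If $k_1=0$, this holds because
$f$ has no real zeros and $|f(x)|\to\infty$ as $|x|\to\infty$.

Let $k_1>0$, and suppose that $f(x_j)\to0$ for some real sequence $(x_j)$. Along
a subsequence, $f(\cdot+x_j)$ converges locally uniformly in $\C$ to a nonzero
exponential polynomial $f_\infty$ with $f_\infty(0)=0$. Then
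$(\log f_\infty)''$ has a double pole at $0$. But it is bounded in $\C_+$, by
\eqref{Vf} and \eqref{Vb}. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{torus}]
If $U\in H^2(\mathbb T)$, then $V\in H^1(\mathbb T)$, and \eqref{stat} gives
$\psi\in C^2_b(\R)$. Suppose more generally that $|\psi|$ has a period $P>0$.
Then $V$ has period $P$. By the uniqueness in Theorem \ref{rational}, so do the
coefficients of $\cD$. The translation by $P$ thus preserves $\cW$ and commutes
with $D^2$, so each $w_j$ is an eigenvector of it. This means that $k_j>0$ and
$k_jP\in\pi\N$.

For $P=2\pi$, this excludes (iii) and gives $2k_j\in\N$. In (ii), the values
$\alpha=k$ and $\alpha=-k$ give the same functions, so we may discard the first.
The function $e^{i\alpha z}\psi(z)$ is then $2\pi$-periodic, bounded and
holomorphic in $\C_+$. Its limit at $i\infty$ is, up to sign, $A$,
$A(\alpha-k)$ or $A(\alpha-k_1)(\alpha-k_2)$, and is therefore nonzero. Hence
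$U=e^{icx/2}\psi$ is $2\pi$-periodic exactly when $\ell=c/2-\alpha$ is an
integer, and $\ell$ is then its lowest frequency. Finally,
$\omega=c^2/4-\alpha^2=\ell(\ell+2\alpha)$. The converse follows from Theorem
\ref{main}.
\end{proof}

\end{document}
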